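\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{fact}[subsubsection]{Fact}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{problem}[subsubsection]{Problem}
\theoremstyle{definition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\mm}{\mathfrak{m}}
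\DeclareMathOperator{\ZR}{ZR}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Geometrically $C_1$ fields with defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kartas proved that algebraically maximal valued fields with divisible value group and finite residue field are geometrically $C_1$. We show that, in characteristic $p$ and rank $1$, it is enough for the field to be perfect and henselian instead of algebraically maximal. In particular, the field of Puiseux series over a finite field is geometrically $C_1$, and the Lang-Manin conjecture holds for all perfectoid fields of characteristic $p$ with finite residue field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Recall that a field $k$ is $C_1$ if each hypersurface of degree $d\leq n$ in $\PP^n_k$ has a rational point. A general hypersurface of this kind contains many rational curves, and Koll\'ar suggested asking for rational points on all varieties with that feature (see \cite{HX}).

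\begin{definition}
An \textit{SRC variety} over $k$ is a smooth projective geometrically connected $k$-variety $X$ which is separably rationally connected, i.e., there is $f:\PP^1_{\overline{k}}\to X$ with $f^*T_X$ ample. We say that $k$ is \textit{geometrically $C_1$} if $X(k)\neq\emptyset$ for all such $X$.
\end{definition}

According to the Lang-Manin conjecture, $C_1$ fields should be geometrically $C_1$. This is known for finite fields \cite{Esn} and for function fields of curves over algebraically closed fields \cite{GHS,dJS}. Kartas found a further class of examples:

\begin{fact}[Kartas \cite{Kar1}]\label{kartas}
An algebraically maximal valued field with divisible value group, whose residue field is algebraic over $\F_p$, is geometrically $C_1$ and $C_1$.
\end{fact}

Here \textit{algebraically maximal} means that there is no proper immediate algebraic extension. Together with the other assumptions, this forces every finite extension to be unramified, so that the absolute Galois group is procyclic. The hypothesis enters through Kuhlmann's theory of tame fields \cite{Kuh2}, which also underlies the later transfer theorems of \cite{Kar2,GK}. Many natural fields fail to satisfy it. For instance, $z^p-z=1/t$ defines an immediate extension of the Puiseux series field over $\F_q$. Some fields with defect, such as $\overline{\F}_p(\!(t^{1/p^\infty})\!)$, are known to be geometrically $C_1$ as a consequence of \cite{dJS} (see \cite{Kar2}), but that argument needs an algebraically closed residue field.

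\subsection{Main results}
We show that, in characteristic $p$, defect can be allowed:

\begin{theorem}\label{main}
Let $(K,v)$ be a perfect henselian valued field of characteristic $p$ with divisible value group, whose residue field is algebraic over $\F_p$. Suppose that $v$ has rank $1$ or, more generally, that $K$ is algebraically maximal with respect to every proper coarsening of $v$. Then $K$ is geometrically $C_1$ and $C_1$.
\end{theorem}

An extension which is unramified for $v$ is unramified for every coarsening of $v$. Hence Theorem \ref{main} contains the characteristic $p$ case of Fact \ref{kartas}. Our first application is to Puiseux series:

\begin{cor}\label{puiseux}
The field $\bigcup_{n}\F_q(\!(t^{1/n})\!)$ is geometrically $C_1$. In particular, every SRC variety over $\F_q(\!(t)\!)$ has a point over $\F_q(\!(t^{1/n})\!)$ for some $n$.
\end{cor}

Fact \ref{kartas} gives the analogous statement for Hahn series, and the July 2024 version of \cite{Kar1} asserts that Puiseux series cannot take their place. The criterion for rational points used there does fail for Puiseux series, but Corollary \ref{puiseux} shows that the conclusion survives.

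When the residue field is finite, the assumption on the value group is necessary. We therefore get a complete answer for a class of fields which includes all perfectoid fields of characteristic $p$ with finite residue field:

\begin{cor}\label{equiv}
Let $(K,v)$ be a perfect henselian valued field of characteristic $p$ and rank $1$, with finite residue field. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $K$ is geometrically $C_1$.
\item $K$ is $C_1$.
\item The Brauer group of $K$ is trivial.
\item The value group of $K$ is divisible.
\end{enumerate}
\end{cor}

There is no restriction on $p$, on the dimension of the varieties or on their reduction, and resolution of singularities is not assumed. On the other hand, we prove nothing in mixed characteristic, and the transfer principle for arbitrary residue fields conjectured in \cite{Kar1} is not settled here.

\subsection{Elements in the proofs}
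There are three steps, which we describe in reverse order.

\subsubsection{From fixed points to rational points}
Using de Jong's fibrations in nodal curves, we show in \S\ref{points} that $X(K)\neq\emptyset$ once the Galois group has a fixed point on the special fiber of a suitable model. The fixed point is lifted by averaging against an almost integral element of trace $1$, as in \cite{Tate}. Our condition on coarsenings, which is modeled on one of Jahnke-Kartas \cite{JK}, supplies this element. The existence of a fixed point depends on a finite amount of data, which can be reproduced over $\F_q(\theta)$.

\subsubsection{The ramification locus}
We are thus led to an SRC fibration over $\PP^1_{\F_q}$ and an Artin-Schreier cover of the base. We pull the cover back to a model of the total space and look for an $\F_q$-point in the locus where it is totally ramified. Following Esnault \cite{Esn,Esn2}, we count points modulo $p$. It then suffices to show that the ramification locus and the total space have the same cohomology, up to Frobenius eigenvalues which are not $p$-adic units.

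\subsubsection{A Lefschetz argument}
To prove this, we cover the total space by curves which detect the ramification (cf. \cite{KS}). Since the fibers are SRC, these curves move in a family which is generically finite over an affine space $\A^N$, with $N$ as large as we like. A curve which starts in the ramification locus stays there, and every curve ends up there as the parameter goes to infinity. A class supported away from the ramification locus therefore extends to a class with compact support in the direction of $\A^N$. By Artin vanishing, it is zero. Curves over algebraically closed fields were used to study degenerations by Starr \cite{Sta}.

We work on spaces of valuations, so that we never have to resolve a rational map. The formalism is set up in \S\ref{cohomology}, the curves are deformed in \S\ref{deforming}, and the argument itself is given in \S\ref{locus}.

\section{Cohomology of spaces of valuations}\label{cohomology}

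We write $\F=\overline{\F}_p$ and $G_E=\Aut(\overline{E}/E)$. Valuations are additive and are identified when equivalent. We write $Ev$ for the residue field of $(E,v)$ and $\bar f$ for the residue of $f$. A finite extension is \textit{unramified} if it lies in the strict henselization. In \S\S\ref{cohomology}--\ref{locus}, all fields contain $\F$.

\subsection{Unit eigenvalues}
Fix $\ell\neq p$, let $\Lambda=\overline{\Q}_\ell$ and let $\mathfrak{p}$ be a prime above $p$ in the ring of algebraic integers of $\Lambda$.

\begin{fact}[Th\'eor\`eme 5.2.2 \cite{Del}]\label{deligne}
Let $\mathcal{F}$ be a constructible $\Lambda$-sheaf on a separated $\F_q$-scheme $U$ of finite type. If the eigenvalues of geometric Frobenius at all closed points are algebraic integers, then so are its eigenvalues on $H^i_c(U_\F,\mathcal{F})$.
\end{fact}

A separated $\F$-scheme $U$ of finite type is defined over some $\F_q$. Let $\HH^i_c(U)\subseteq H^i_c(U,\Lambda)$ be the sum of the generalized eigenspaces of Frobenius for the eigenvalues not in $\mathfrak{p}$. This does not depend on the choices, and passing to this summand preserves exact sequences. By the trace formula,
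\begin{equation}\label{trace}
\#U(\F_q)\equiv\sum_i(-1)^i\Tr(\mathrm{Frob}_q\mid \HH^i_c(U))\pmod{\mathfrak{p}}.
\end{equation}
For $M$ proper and $Z\subseteq M$ closed, we set $\HH^i(M,Z)=\HH^i_c(M\setminus Z)$. The following is a variant of a vanishing theorem for affine varieties from \cite{BBE}.

\begin{lemma}\label{artin}
Let $f:M\to M_0$ be a proper generically finite morphism, with $M$ smooth connected of dimension $n$ and $M_0$ affine. Then $\HH^i_c(M)=0$ for $i<n$.
\end{lemma}
\begin{proof}
We may assume that $f$ is onto. Let $j:U\to M_0$ be a dense open subset over which $f$ is finite and let $E=M\setminus f^{-1}(U)$. For $k>n$, Artin vanishing gives $H^k(M,E;\Lambda)=H^k(M_0,j_!f_*\Lambda)=0$. Hence $H^k(M,\Lambda)$ embeds in $H^k(E,\Lambda)$.

If $\alpha$ is an eigenvalue on $H^k(E,\Lambda)$, then $q^{\dim E}/\alpha$ is an algebraic integer. For smooth $E$, this is Fact \ref{deligne} together with Poincar\'e duality. In general, Theorem 7.3 \cite{dJ1} gives a proper map to $E$ from a finite quotient of a smooth scheme, which is a universal homeomorphism over a dense open subset. One then uses its Mayer-Vietoris sequence and induction on $\dim E$. Since $\dim E<n$, Poincar\'e duality shows that the eigenvalues on $H_c^{2n-k}(M,\Lambda)$ are divisible by $q$.
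\end{proof}

\subsection{Zariski-Riemann spaces}
Let $\ZR(F)$ be the space of all valuations of a field $F$. Its Zariski topology is generated by the sets $\{v:v(f)\geq0\}$. Its constructible topology is generated by these sets and their complements, and is compact. A subset is Zariski closed, or simply \textit{closed}, if and only if it is closed in the constructible topology and stable under refinement. The refinements of the members of a constructibly closed set form a closed set.

A \textit{model} of $F$ is an integral projective $\F$-variety $M$ with an embedding $\F(M)\subseteq F$. Taking centers gives $\ZR(F)=\varprojlim M$, and the image $S_M\subseteq M$ of a closed set $S$ is closed. For closed sets $T\subseteq S\subseteq\ZR(F)$, we define
$$\HH^i(S,T)=\varinjlim_M\HH^i(S_M,T_M),\qquad \HH^i(S)=\HH^i(S,\emptyset).$$
These groups fit in the usual long exact sequence and are functorial for embeddings of fields and for places. They are unchanged by purely inseparable extensions of $F$. They turn filtered intersections of closed sets into direct limits, because the images in each model stabilize. An $F$-point of a projective variety $M$, for which $T$ is centered in a closed subset $Z$, gives a map $\HH^i(M,Z)\to\HH^i(S,T)$.

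\begin{lemma}\label{inject}
\begin{enumerate}[label=(\roman*)]
\item Let $F'/F$ be algebraic and $(S',T')$ be the preimage of $(S,T)$. Then $\HH^i(S,T)\to\HH^i(S',T')$ is injective.
\item Let $Y$ be smooth projective connected, $Z\subseteq Y$ be closed and $T\subseteq\ZR(\F(Y))$ be its preimage. Then $\HH^i(Y,Z)\to\HH^i(\ZR(\F(Y)),T)$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We may assume that $F'/F$ is finite Galois, with group $\Gamma$. The $\Gamma$-equivariant models of $F'$ are cofinal, and their quotients are cofinal among the models of $F$. Hence $\HH^i(S,T)=\HH^i(S',T')^\Gamma$.\\
(ii) By Poincar\'e duality on $Y\setminus Z$, pullback along a proper birational morphism is injective on $H^i_c(Y\setminus Z,\Lambda)$.
\end{proof}

\begin{prop}\label{lefschetz}
Let $F'$ be algebraic over the rational function field $F(s_1,\dots,s_N)$ and let $T\subseteq S\subseteq\ZR(F)$ be closed. Let $S'\subseteq\ZR(F')$ be the preimage of $S$ and
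$$T'=\{w\in S':\ w|_F\in T\ \text{ or }\ \min_jw(s_j)<0\}.$$
Then $\HH^i(S',T')=0$ for $i<N-1$.
\end{prop}
\begin{proof}
By Lemma \ref{inject}, we may assume that $F'$ is algebraically closed. Passing to a limit, we may assume that $S$ and $T$ are preimages of closed subsets of a model of $F$. By \cite{dJ1}, the smooth models $M$ of $F'$ which are generically finite over $B\times\PP^N$, for some model $B$ of $F$, are cofinal. For $U\subseteq B$, let $M_U$ be the preimage of $U\times\A^N$. We must show that $\HH^i_c(M_U)=0$ for $U$ locally closed and $i<N-1$.

Let $d=\dim B$. If $U$ is an affine open subset, Lemma \ref{artin} gives the vanishing for $i<d+N$. Any open subset is a union of $d+1$ affine ones, so Mayer-Vietoris gives the vanishing for $i<N$. A locally closed subset is the difference of two nested open subsets, which costs one more degree.
\end{proof}

\subsection{Relative curves}\label{relcurves}
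Let $\kappa$ be algebraically closed, $C$ be a smooth projective connected $\kappa$-curve and $F=\kappa(C)$. For $S\subseteq\ZR(F)$, we write $S_v$ for its fiber over $v\in\ZR(\kappa)$. For a closed subset $D\subseteq\ZR(F)_v$, set
$$H^i(D)=\varinjlim_{\Cc}H^i(D_\Cc,\Lambda).$$
Here $\Cc$ runs over the flat projective $\Oo_v$-models of $C$ and $D_\Cc$ is the image of $D$ in the special fiber. We call $D$ \textit{connected} if $H^0(D)=\Lambda$.

Semistable models are cofinal (see \cite{dJ2,Tem}), and the fibers of a morphism of semistable models are points or trees of smooth rational curves. This gives the first of the following properties.
\begin{enumerate}[label=(C\arabic*)]
\item If $D$ is the preimage of a closed subset $D_0$ of the special fiber of a semistable model, then $H^i(D)=H^i(D_0,\Lambda)$ for $i\leq1$.
\item Let $(\kappa',v')$ be an algebraically closed extension of $(\kappa,v)$ and $D'\subseteq\ZR(\kappa'(C))_{v'}$ be the preimage of $D$. Then $H^i(D)=H^i(D')$ for $i\leq1$. This follows from (C1) by writing $D$ as the intersection of the preimages of the $D_\Cc$.
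\item Let $x\in\ZR(F)$ lie over a coarsening of $v$, with $Fx/\kappa x$ transcendental. Then $Fx$ is the function field of a curve over $\kappa x$. The refinements of $x$ lying over $v$ form a closed set, which is identified with $\ZR(Fx)_{\bar v}$, where $\bar v$ is induced by $v$. This identification respects $H^i$, because $Fx$-points of projective spaces lift to $F$-points. By (C1), this set is connected.
\end{enumerate}

\begin{prop}\label{fiberwise}
Let $T\subseteq S\subseteq\ZR(F)$ be closed. Suppose that, for each $v\in\ZR(\kappa)$, the map $H^i(S_v)\to H^i(T_v)$ is bijective for $i=0$ and injective for $i=1$. Then $\HH^*(S,T)=0$.
\end{prop}
\begin{proof}
Consider the flat morphisms $f:M\to B$ from a model of $F$ to a model of $\kappa$ whose generic fiber becomes $C$ over $\kappa$. By flattening, these are cofinal. Let $\Rr^i_f$ be the $i$-th direct image with compact support of $\Lambda$ under $S_M\setminus T_M\to B$. It vanishes for $i>2$. The eigenvalues of $\Rr^2_f(1)$ are roots of unity, so $H^*(B,\Rr^2_f)$ has no unit eigenvalues by Fact \ref{deligne}. By the Leray spectral sequence, it suffices to find, for $i\leq1$ and each $f$, some $f':M'\to B'$ dominating $f$ such that $\Rr^i_f|_{B'}\to\Rr^i_{f'}$ is zero.

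Fix $v$ and set $\Cc=M\times_B\Spec\Oo_v$. As $B'$ varies, the geometric fibers of $S_{M\times_BB'}$ at the center of $v$ form a decreasing family of closed subsets of the special fiber of $\Cc$. By compactness, their intersection is $(S_v)_\Cc$, so they are eventually equal to it. The same holds for $T$. Hence the direct limit of the stalks of the $\Rr^i_f$ at the centers of $v$ is the relative cohomology of $(S_v,T_v)$, which is zero for $i\leq 1$.

Thus, for each $v$, some $\Rr^i_f|_{B'}\to\Rr^i_{f'}$ vanishes at the center of $v$. For fixed $f'$, this is a constructible condition on $v$. By compactness, one $f'$ works for all $v$.
\end{proof}

\begin{cor}\label{variable}
Let $E$ be a field and $T'\subseteq S'\subseteq\ZR(E(z))$ be closed, with images $T\subseteq S\subseteq\ZR(E)$. Suppose that the preimages of $S'$ and $T'$ in $\ZR(\overline{E}(z))$ have connected or empty fibers over $\ZR(\overline{E})$. Then $\HH^i(S,T)\to\HH^i(S',T')$ is injective.
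\end{cor}
\begin{proof}
By Lemma \ref{inject}, we may assume that $E=\overline{E}$. Let $(\widehat S,\widehat T)$ be the full preimage of $(S,T)$. By (C1), its nonempty fibers are connected and have trivial $H^1$. Proposition \ref{fiberwise} gives $\HH^*(\widehat S,S')=\HH^*(\widehat T,T')=0$, hence $\HH^i(\widehat S,\widehat T)=\HH^i(S',T')$. The place $z\mapsto0$ gives a left inverse of $\HH^i(S,T)\to\HH^i(\widehat S,\widehat T)$.
\end{proof}

\begin{cor}\label{homotopy}
Let $M$ be a projective $\F$-variety and $f:\PP^1_\kappa\to M$. The map $\HH^i(M)\to\HH^i(\ZR(\kappa))$ given by the point $f(c)$ does not depend on $c\in\PP^1(\kappa)$.
\end{cor}
\begin{proof}
The place $z\mapsto c$ identifies $\ZR(\kappa)$ with a closed subset of $\ZR(\kappa(z))$ meeting each fiber in one point. By Proposition \ref{fiberwise}, it induces an isomorphism on $\HH^i$. This isomorphism is inverse to the pullback along $\kappa\subseteq\kappa(z)$, so it does not depend on $c$.
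\end{proof}

\section{Deformations of curves}\label{deforming}

In this section and the next, $X$ is an SRC variety over $\F(\theta)$ and $\Phi$ is its function field. By \cite{dJS}, $X$ has a rational point.

\subsection{Moving the map to the base}
Let $C$ be a smooth projective connected curve over an algebraically closed field $\kappa$. A $\kappa$-place from $\kappa'$ to $\kappa$, with valuation ring $\Oo$, \textit{induces} a place from $\kappa'(C)$ to $\kappa(C)$. Its ring is the local ring of $C_\Oo$ at the generic point of the special fiber. The following is obtained by attaching very free rational curves to a section and smoothing the resulting comb.

\begin{fact}[II, \S7 and IV, 6.10 \cite{Kol}; see also \cite{GHS,dJS}]\label{combs}
Let $W\to C$ be smooth and quasi-projective, and projective with SRC fibers over a dense open subset $C^\circ$. Let $\sigma_0$ be a section.
\begin{enumerate}[label=(\roman*)]
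\item Through any point of the fiber over $c\in C^\circ(\kappa)$, there is a section $\tau$ with $H^1(C,\tau^*T_{W/C}(-c))=0$.
\item There are an algebraically closed field $\kappa_1\supseteq\kappa$, a $\kappa$-place from $\kappa_1$ to $\kappa$ and a section $\sigma_1$ over $\kappa_1$ with $H^1(\sigma_1^*T_{W/C})=0$, such that the induced place takes the generic point of $\sigma_1$ to that of $\sigma_0$.
\end{enumerate}
\end{fact}

By N\'eron smoothening (\S3.1 \cite{BLR}), $X$ has a projective model $\Xx\to\PP^1_\F$ with a section contained in the smooth locus $\Xx^{\mathrm{sm}}$. In particular, $X(\F(\theta))$ is Zariski dense by (i).

\begin{prop}\label{deform}
Let $\sigma_0:\Phi\to\kappa(C)$ be an embedding such that $\theta_0=\sigma_0(\theta)$ satisfies $d\theta_0\neq0$. There is an effective divisor $D$ on $C$, whose formation commutes with extension of $\kappa$, with the following property.

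Let $g_1,\dots,g_N\in\kappa(C)$ vanish on $D$ and have only simple poles, no two of them having a pole in common. Let $\kappa'=\overline{\kappa(s_1,\dots,s_N)}$. Then there are an embedding $\sigma:\Phi\to\kappa'(C)$ with
$$\sigma(\theta)=\theta_0+s_1g_1+\dots+s_Ng_N$$
and a $\kappa$-place from $\kappa'$ to $\kappa$ whose induced place takes $\sigma$ to $\sigma_0$.
\end{prop}
\begin{proof}
Let $U\subseteq\A^1$ be a dense open subset over which $\Xx$ is smooth with SRC fibers, and let $\Delta=C\setminus\theta_0^{-1}(U)$. For $c\in\Delta$, let $e_c$ be the order at $c$ of $d\theta_0$, or of $d(1/\theta_0)$ if $c$ is a pole of $\theta_0$. We take $D=\sum_{c\in\Delta}(2e_c+1)c$ and write $\theta_s=\theta_0+\sum s_jg_j$.

\textit{A comb.} By N\'eron smoothening, $\sigma_0$ lifts to a section of a smooth quasi-projective $C$-scheme $W$, which maps to $\theta_0^*\Xx$ and agrees with it away from $\Delta$. Take $\kappa_1$ and $\sigma_1$ as in Fact \ref{combs}(ii). Let $\mathfrak{C}$ be the blowup of $C\times\Spec\kappa_1[\![s_1,\dots,s_N]\!]$ along the disjoint subschemes $\{a\}\times\{s_j=0\}$, where $a$ runs over the poles of $g_j$ and $j=1,\dots,N$. It is a flat family of nodal curves, and $\theta_s$ is a morphism $\mathfrak{C}\to\PP^1$. The closed fiber $\mathfrak{C}_0$ consists of $C$ and a line $L_a$ attached at each $a$, and $\theta_s$ maps $L_a$ isomorphically to $\PP^1$. Let $\tau_a:L_a\to\Xx^{\mathrm{sm}}$ be a section through $\sigma_1(a)$ as in Fact \ref{combs}(i).

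\textit{A smooth target.} Let $\widehat{\mathfrak{C}}$ be the completion of $\mathfrak{C}$ along $\mathfrak{C}_0$. On a Zariski neighborhood of $\Delta$ in $\widehat{\mathfrak{C}}$, there is a morphism $\phi$ to $C$ which lifts the identity and satisfies $\theta_0\circ\phi=\theta_s$. Indeed, $\phi$ exists and is unique where $\theta_0$ is \'etale. It is regular at $c\in\Delta$ by Newton's lemma, because $\theta_s-\theta_0$ is divisible by the square of the derivative of $\theta_0$ at $c$. At a pole, one uses $1/\theta$ instead. Gluing $\phi^*W$ near $\Delta$ to $\theta_s^*\Xx^{\mathrm{sm}}$ away from $\Delta$ gives a smooth formal scheme over $\widehat{\mathfrak{C}}$, which maps to $\Xx$.

The maps $\sigma_1$ and $\tau_a$ form a section of this formal scheme over $\mathfrak{C}_0$. Its normal bundle $\mathcal{N}$ satisfies $H^1(\mathcal{N}|_C)=0$ and $H^1(\mathcal{N}|_{L_a}(-a))=0$, hence $H^1(\mathcal{N})=0$. So the section lifts to all orders. By Grothendieck's existence theorem, we get a morphism $\mathfrak{C}\to\Xx$ over $\theta_s$ which restricts to $\sigma_1$ on $C$.

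\textit{Cutting down the base.} Compose a place $s\mapsto0$ of $\mathrm{Frac}\,\kappa_1[\![s]\!]$ with the place from $\kappa_1$ to $\kappa$, and pass to a finitely generated $\kappa[s]$-subalgebra of its valuation ring. We obtain an integral affine $\kappa$-variety $B$ dominating $\A^N$, a point $b\in B(\kappa)$ and a rational map $B\times C\dashrightarrow\Xx$ over $\theta_s$. This map is defined at the generic point of $\{b\}\times C$ and equals $\sigma_0$ there. If $\dim B>N\geq 1$, a general hypersurface section of large degree through $b$ is irreducible and still dominates $\A^N$. We may therefore assume that $\dim B=N$. Any $\kappa$-valued place of $\kappa'=\overline{\kappa(B)}$ centered at $b$ is as required. Note that the resulting point of $\Xx(\kappa'(C))$ is generic, since it specializes to $\sigma_0$.
\end{proof}

\subsection{Artin-Schreier extensions}
Let $(E,w)$ be a valued field. We say that $a\in E$ is \textit{ramified} in $E$ if the extension given by $z^p-z=a$ has nontrivial inertia group. This is unaffected by purely inseparable extensions. If $a$ is ramified in a valued extension of $E$, then it is ramified in $E$.

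\begin{fact}[Theorem 1.1 \cite{Kuh1}]\label{stability}
Suppose that $E$ is finitely generated over an algebraically closed subfield $\Omega$ and $\trdeg(E/\Omega)=\trdeg(Ew/\Omega w)$. Then $(E,w)$ is defectless.
\end{fact}

In this situation, $E$ has the same value group as $\Omega$, and $Ew/\Omega w$ is finitely generated.

\begin{lemma}\label{AS}
\begin{enumerate}[label=(\roman*)]
\item Let $E$ be as in Fact \ref{stability} and $a\in E$ be ramified. There is $\psi\in Ew\setminus(Ew)^p$ such that $a$ is ramified in every valued extension of $E$ in whose residue field $\psi$ is not a $p$-th power.
\item Let $E$ be any valued field and endow $E(e)$ with the Gauss valuation. Let $h\in\F[\theta]$ have degree $d$ prime to $p$, and let $\theta_0,c\in E$. If $w(c)<0$, or if $h(\theta_0)$ is ramified in $E$, then $h(\theta_0+ce)$ is ramified in $E(e)$.
\end{enumerate}
\end{lemma}
\begin{proof}
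(i) There is no defect and the value group is divisible. So the residue extension is inseparable of degree $p$, generated by some $\psi^{1/p}$. Under the stated condition, the residue extension stays inseparable.\\
(ii) We may assume that $E$ is perfect. Modulo elements of the form $z^p-z$, we then have
$$h(\theta_0+ce)\equiv h(\theta_0)+\sum_{p\nmid i}b_ie^i,\qquad b_d\in\F^\times c^d.$$
Suppose that some $w(b_i)<0$, which holds if $w(c)<0$. Over $\overline{E}$, we can drop the constant term and write the sum as $b^pf$, with $b\in\overline{E}$, $w(b)<0$ and $w(f)=0$. A root $z$ satisfies $\overline{(z/b)}^{\,p}=\bar f$, and $\bar f$ is not a $p$-th power. So the element is ramified.

Otherwise, the sum defines an unramified extension, and it suffices to see that $h(\theta_0)$ stays ramified in $E(e)$. This holds because the inertia group of $E$ acts trivially on the residue field of $\overline{E}(e)$.
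\end{proof}

\section{The ramification locus}\label{locus}

\subsection{Statement}\label{statement}
Let $A\subseteq\F[\theta]$ be a nonzero finite additive subgroup whose nonzero elements have degree prime to $p$. Let $\widetilde\Phi/\Phi$ be generated by the roots of $z^p-z=h(\theta)$ for $h\in A$, and let $P$ be its Galois group.

Let $Y$ be a smooth projective connected $\F$-variety of dimension $n$, with a faithful action of a finite group $G$. We assume that:
\begin{enumerate}[label=(\roman*)]
\item $\widetilde\Phi\subseteq\F(Y)$, and $\F(Y)^G$ is a purely inseparable extension of $\Phi$.
\item The cotangent bundle of $Y$ has a complete flag of $G$-stable subbundles $\mathcal{E}_1\subset\dots\subset\mathcal{E}_n$.
\end{enumerate}
Then $G$ maps onto $P$. Let $Q_1,\dots,Q_m$ be the $p$-subgroups of $G$ which map onto $P$, and let $\Ii$ be the product of the ideals of their fixed schemes. The zero set $Z$ of $\Ii$ consists of the points of $Y$ whose inertia group maps onto $P$.

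\begin{theorem}\label{acyclic}
We have $\HH^*(Y/G,Z/G)=0$.
\end{theorem}

An embedding $\Phi\to F$ gives a point of $Y/G$ with values in the perfect hull of $F$. For the purposes of \S\ref{cohomology}, this is as good as an $F$-point.

\begin{cor}\label{acycliccor}
We have $\HH^0(Z/G)=\Lambda$ and $\HH^i(Z/G)=0$ for $i>0$.
\end{cor}
\begin{proof}
By Theorem \ref{acyclic}, it suffices to show that $\HH^i(Y/G)=0$ for $i>0$. By Lemma \ref{inject}, the generic point embeds this group in $\HH^i(\ZR(\overline{\Phi}))$. Over $\overline{\Phi}$, the generic point of $X$ is joined by a rational curve to a general point of $X(\F(\theta))$ (IV, 3.9 \cite{Kol}). The image of the latter point in $Y/G$ lies on a rational curve defined over $\F$. By Corollary \ref{homotopy}, our embedding agrees with the map given by an $\F$-point, which is zero.
\end{proof}

The rest of this section is devoted to the proof of Theorem \ref{acyclic}.

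\subsection{Families of valuations}
Let $\epsilon$ be an indeterminate, $\Omega=\overline{\F(Y)(\epsilon)}$ and $y\in Y(\Omega)$ be the generic point. For $v\in\ZR(\Omega)$, we view $y$ as an $\Oo_v$-point and write $v(\Ii)$ for the value of a generator of $y^*\Ii$. Consider the closed sets
$$S_0=\{v\in\ZR(\Omega):v(\epsilon)>0\},\qquad T_0=\{v\in S_0:v(\Ii)>2nm\,v(\epsilon)\}.$$

\begin{lemma}\label{eps}
The map $\HH^i(Y,Z)\to\HH^i(S_0,T_0)$ given by $y$ is injective.
\end{lemma}
\begin{proof}
By Lemma \ref{inject} and Corollary \ref{variable}, it suffices to examine the fibers over a valuation $v$ of $\overline{\F(Y)}$ when $\epsilon$ is adjoined. The condition defining $S_0$ gives the preimage of a closed point of $\PP^1_{\Oo_v}$. Choose $b$ with $2nm\,v(b)=v(\Ii)$. The condition defining $T_0$ gives the preimage of the node of the model $\epsilon\epsilon'=b$ if $v$ is centered in $Z$, and the empty set otherwise. The nonempty fibers are connected by (C1).
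\end{proof}

If $w$ is a valuation with $w(\epsilon)>0$, let $w^\sharp$ be its coarsest coarsening with $w^\sharp(\epsilon)>0$. This operation commutes with restriction to subfields containing $\epsilon$.

\begin{definition}
A \textit{family} on an extension $F/\Omega$ is a map $v\mapsto x_v$ from $S_0$ to $\ZR(F)$, continuous for the constructible topologies, such that $x_v$ extends $v$ and $(x_v)^\sharp=x_{v^\sharp}$. The refinements of the $x_v$ form a closed set
$$S_F=\{w\in\ZR(F):\ v=w|_\Omega\in S_0\text{ and }w^\sharp=x_{v^\sharp}\}.$$
Let $T_F\subseteq S_F$ be the part lying over $T_0$. The family is \textit{faithful} if $\HH^*(S_0,T_0)\to\HH^*(S_F,T_F)$ is injective.
\end{definition}

The restriction of a faithful family to an intermediate field is faithful. In the other direction:

\begin{lemma}\label{faithful}
A family on $F$ whose restriction to $E$ is faithful is itself faithful in each of the following cases:
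\begin{enumerate}[label=(\roman*)]
\item $F=E(z)$, and each $x_v$ is the Gauss extension with respect to $az+b$, for some $a\in E^\times$ and $b\in E$ depending on $v$.
\item $F/E$ is finite, and for each $v$ the valued field $(F,x_v)$ lies in the henselization of $(E,x_v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) This follows from Corollary \ref{variable} and (C3).\\
(ii) Let $E'$ be the Galois closure of $F/E$ and $(S',T')$ be the preimage of $(S_E,T_E)$ in $\ZR(E')$. For $w\in S'$ over $v$, exactly one $E$-embedding $\iota:F\to E'$ satisfies $w^\sharp\circ\iota=x_{v^\sharp}$, because the local degree is $1$. So $S'$ is a disjoint union of closed sets indexed by the $\iota$, each of which maps to $S_F$. Hence the injection $\HH^i(S_E,T_E)\to\HH^i(S',T')$ of Lemma \ref{inject} factors through $\HH^i(S_F,T_F)$.
\end{proof}

A \textit{lattice} in a finite-dimensional $\Omega$-vector space $V$ is a collection of $\Oo_v$-submodules $V_v$, for $v\in S_0$, such that Zariski locally on $S_0$ some basis of $V$ is a basis of every $V_v$. Suppose we are also given a family on $E$. Let $\lambda=(\lambda_k)$ be linear coordinates on $V$, so that $V\otimes\Omega(\lambda)$ has a tautological element. We extend $x_v$ to $E(\lambda)$ by the Gauss valuation with respect to a basis of the dual of $V_v$. This gives a family on $E(\lambda)$, which we say is obtained by \textit{adjoining a generic element} of the lattice. The dual of $V_v$ has a basis which is triangular with respect to $\lambda$. By Lemma \ref{faithful}(i), this operation therefore preserves faithfulness.

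\subsection{Polydiscs}
We now define a family on the function field $\Omega(Y)$ of $Y_\Omega$. In the spirit of \cite{Ber}, it consists of the generic points of polydiscs around $y$.

For $v\in S_0$, let $R_v$ be the local ring of $Y_{\Oo_v}$ at the closed point of the section $y$, and let $J\subseteq R_v$ be the ideal of that section. We say that generators $t_1,\dots,t_n$ of $J$ are \textit{adapted} if $t_1,\dots,t_i$ span $y^*\mathcal{E}_i\subseteq J/J^2$ for each $i$. We then set $z_i=t_i/\epsilon^{2n-i}$.

Up to a factor in $\Omega^\times$, each element of $\Omega(Y)^\times$ is a quotient of elements of $R_v\setminus\mm_vR_v$. Such an element $f$ has a Taylor expansion $\sum c_It^I$ in which some $c_I$ is a unit. Hence only finitely many terms matter in
\begin{equation}\label{polydisc}
x_v(f)=\min_I\Big(v(c_I)+v(\epsilon)\sum_i(2n-i)I_i\Big).
\end{equation}
This defines a valuation of $\Omega(Y)$ with the same value group as $v$ and residue field $\Omega v(\bar z_1,\dots,\bar z_n)$. By Taylor's formula, it is the unique valuation dominating $R_v$ which restricts to the Gauss extension of $v$ on $\Omega(z)$. Note that
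\begin{equation}\label{weights}
x_v(t_j)>x_v(t_i)\ \text{ for }j<i,\qquad x_v(f)>x_v(t_i)\ \text{ for }f\in J^2+\epsilon^{2n}R_v.
\end{equation}
So another choice of adapted generators only rescales the $\bar z_i$, and gives the same $x_v$. For a given $f$, the same $t_i$ and the same finitely many terms in \eqref{polydisc} work on a Zariski neighborhood of $v$. Hence $(x_v)$ is a family.

\begin{lemma}\label{polyfaithful}
The family $(x_v)$ on $\Omega(Y)$ is faithful.
\end{lemma}
\begin{proof}
Let $L$ be a very ample line bundle on $Y$ and $W_0=H^0(Y,L)\otimes\Oo_Y$. For $i\geq1$, let $W_i\subseteq W_0$ be the subbundle whose fiber at a point consists of the sections vanishing there with differential in $\mathcal{E}_i\otimes L$. Each $y^*W_i$ is a lattice. Adjoin generic elements $\xi_0,\dots,\xi_n$ of these lattices to $\Omega$ and to $\Omega(Y)$. We get a faithful family on a field $\Omega'$, and a family on $\Omega'(Y)$ which is again given by \eqref{polydisc}.

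Over $\Omega'$, the functions $t_i=\xi_i/\xi_0$ are adapted generators for all $v$ at once. The family on $\Omega'(z_1,\dots,z_n)$ is faithful by Lemma \ref{faithful}(i). The map $(t_i)$ is \'etale along the section $y$, with trivial residue extension, so $\Omega'(Y)$ lies in the henselization of $\Omega'(z)$. By Lemma \ref{faithful}(ii), the family on $\Omega'(Y)$ is faithful. So is its restriction to $\Omega(Y)$.
\end{proof}

From now on, we restrict the family to the subfield $\Omega\Phi=\mathrm{Frac}(\Omega\otimes_\F\Phi)$.

\begin{lemma}\label{inertia}
If $v\in S_0$ and $v(\Ii)\geq2nm\,v(\epsilon)$, then $h(\theta)$ is ramified in $(\Omega\Phi,x_v)$ for every nonzero $h\in A$.
\end{lemma}
\begin{proof}
Some $Q=Q_k$ fixes the section $y$ modulo $\epsilon^{2n}$. So $Q$ acts on $R_v$, and it acts on $J/J^2$ modulo $\epsilon^{2n}$ by triangular matrices. As $Q$ is a $p$-group, their diagonal entries have residue $1$. By \eqref{weights}, we get $x_v(gz_i-z_i)>0$ for all $g\in Q$. By the uniqueness property above, $Q$ fixes $x_v$, and it acts trivially on its residue field. Since $Q$ maps onto $P$, the inertia group of $\Omega\widetilde\Phi/\Omega\Phi$ is $P$.
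\end{proof}

\subsection{Generic curves}
Call $f=(f_1,\dots,f_n)$ a \textit{chart} at $v$ if $x_v$ restricts to the Gauss valuation on $\Omega(f)$ and $\Omega\Phi/\Omega(f)$ is unramified at $x_v$.

\begin{lemma}\label{charts}
There is a finite-dimensional $\Omega$-subspace $V\subseteq\Omega\Phi$ which contains a chart at every $v\in S_0$. The modules $V_v=\{f\in V:x_v(f)\geq0\}$ form a lattice.
\end{lemma}
\begin{proof}
By Fact \ref{stability}, any lift of a separating transcendence basis of the residue field of $\Omega\Phi$ over $\Omega v$ is a chart at $v$. The first condition for being a chart is witnessed by $n$ relations which make the $\bar z_i$ algebraic over $\Omega v(\bar f)$. The second is witnessed by an integral generator of the extension, together with a polynomial with integral coefficients which vanishes at it and has unit derivative there. Both involve the values of finitely many elements. So a chart at $v$ remains a chart on a constructible neighborhood of $v$, and $V$ exists by compactness.

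The second claim is local near a given $v$. Clearing a denominator rescales the $V_v$, locally by a fixed element of $\Omega$. We may thus assume that $V\subseteq\Oo(U)\otimes_\F\Omega$, where $U\subseteq Y$ is an affine neighborhood of the center of $v$. By Gaussian elimination, $V$ has a basis in $\Oo(U)\otimes\Oo_v$ whose reduction is linearly independent. Then a maximal minor of its matrix of Taylor coefficients is a unit. By \eqref{polydisc}, for all $v'$ in a Zariski neighborhood of $v$, the module $V_{v'}$ is defined by the integrality of the same finitely many linear forms. Among these, choose $\dim V$ forms whose determinant has minimal value at $v$. They are a basis of the dual of $V_{v'}$ for all $v'$ near $v$.
\end{proof}

Adjoin $n$ generic elements $u_1,\dots,u_n$ of this lattice. We get a faithful family on a field $\Omega\Phi(\lambda)$, and we view the $u_i$ as elements of this field. Set
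$$\kappa_0=\Omega(\lambda,u_1,\dots,u_{n-1}),\qquad u=u_n.$$
The $\bar u_i$ are generic linear combinations of elements whose differentials span the differentials of $(\Omega\Phi)x_v$ over $\Omega v$. Hence $d\bar u_1\wedge\dots\wedge d\bar u_n\neq0$, and $d\bar u_1\wedge\dots\wedge d\bar u_{n-1}\wedge d\psi\neq0$ for every $\psi\in(\Omega\Phi)x_v$ which is not a $p$-th power. Together with Fact \ref{stability}, this gives, for each $v\in S_0$:
\begin{enumerate}[label=(\alph*)]
\item On $\kappa_0(u)$, the valuation $x_v$ is a Gauss extension with respect to $u$, and $\Omega\Phi(\lambda)/\kappa_0(u)$ is unramified at $x_v$.
\item The derivation $\partial=d/d\bar u$ of the residue field over $\kappa_0x_v$ satisfies $\partial\psi\neq0$ for all $\psi$ as above.
\end{enumerate}
The same computation in $\Omega\Phi$ itself gives $d\theta/du\neq0$. By Bertini's theorem (Th\'eor\`eme 6.6 \cite{Jou}), the extension $\Omega\Phi(\lambda)/\kappa_0$ is regular. Let $C$ be the corresponding smooth projective curve over $\overline{\kappa_0}$. Write $\sigma_0:\Phi\to\overline{\kappa_0}(C)$ for the inclusion and $\theta_0=\sigma_0(\theta)$. Let $D$ be the divisor from Proposition \ref{deform}.

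Fix $N\geq1$. Choose a nonzero $r\in\kappa_0[u]$ and $d\geq\max(\deg r,2N+1)$ such that $r(u)/b(u)$ vanishes on $D$ for a general polynomial $b$ of degree $d$. Adjoin an indeterminate $\mu$ and the coefficients of generic polynomials $b_1,\dots,b_N$ of degree $d$, and extend the family by the Gauss valuation. It remains faithful. The functions
$$g_j=\frac{r(u)}{r(\mu)\,b_j(u)}$$
have value $0$ at every $x_v$. They vanish on $D$ and, since $u$ is separable on $C$, their poles are simple and pairwise distinct.

Let $\kappa$ be the algebraic closure of the field generated over $\kappa_0$ by the new variables, and let $F=\kappa(C)$. Let $(S,T)$ be the preimage in $\ZR(F)$ of the pair attached to our last family.

\begin{lemma}\label{start}
The embedding $\sigma_0$ induces an injection $\HH^i(Y/G,Z/G)\to\HH^i(S,T)$.
\end{lemma}
\begin{proof}
We have $\HH^i(Y/G,Z/G)=\HH^i(Y,Z)^G$. The map given by $y$ is thus injective, by Lemma \ref{eps}, faithfulness and Lemma \ref{inject}. Since $x_v$ dominates $R_v$, the points $y$ and $\sigma_0$ of $Y/G$ have the same reduction at each $w\in S$. So the image of $S$ in $Y/G\times Y/G$ lies in the diagonal, and the two points induce the same map.
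\end{proof}

\subsection{Deforming the curves}
Apply Proposition \ref{deform} to the functions $g_j/\epsilon$. We get $\kappa'=\overline{\kappa(s)}$, the field $F'=\kappa'(C)$ and an embedding $\sigma:\Phi\to F'$ with
$$\sigma(\theta)=\theta_0+\epsilon^{-1}(s_1g_1+\dots+s_Ng_N).$$
Let $(S',T')$ be the pair in $\ZR(F')$ attached to $(S,T)$ in Proposition \ref{lefschetz}. Let $S''$ be the set of $w\in S'$ such that $w^\sharp$ restricts to a Gauss extension on $\kappa'(u)$. It is the set of refinements of a constructibly closed set, hence closed. Let $T''=S''\cap T'$.

\begin{lemma}\label{vanish}
We have $\HH^i(S'',T'')=0$ for $i<N-1$.
\end{lemma}
\begin{proof}
By Proposition \ref{lefschetz}, it suffices to show that $\HH^*(S',S'')$ and $\HH^*(T',T'')$ vanish. We use Proposition \ref{fiberwise} over $\kappa'$. Since $T'$ is a union of fibers of $S'$, it is enough to compare the fibers of $S'$ and $S''$.

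Let $a'\in\ZR(\kappa')$ satisfy $a'(\epsilon)>0$, and let $a=a'|_\kappa$. The fiber $S_a$ consists of the refinements over $a$ of finitely many valuations $x_1,\dots,x_k$ of $F$, all of which extend the Gauss extension of $a^\sharp$ to $\kappa(u)$. These correspond to components of a semistable model of $C$ over $a^\sharp$. Hence $x_j$ has a unique extension $x_j'$ to $F'$ lying over the Gauss extension of $a'^\sharp$, and the residue curve of $x'_j$ is the base change of that of $x_j$. The fiber $S''_{a'}$ consists of the refinements over $a'$ of the $x'_j$.

By (C3) and (C2) for the residue curves, $H^i(S_a)\to H^i(S''_{a'})$ is bijective for $i\leq1$. By (C2) for $C$, so is $H^i(S_a)\to H^i(S'_{a'})$. Therefore $H^i(S'_{a'})=H^i(S''_{a'})$ for $i\leq1$.
\end{proof}

\begin{lemma}\label{good}
For $w\in T''$, the valuation $w\circ\sigma$ is centered in $Z/G$.
\end{lemma}
\begin{proof}
Let $x=w^\sharp$, and endow all subfields of $F'$ with $x$. It suffices to show that $h(\sigma\theta)$ is ramified in $F'$ for every nonzero $h\in A$. Indeed, the inertia group in $G$ of an extension of $x\circ\sigma$ to $\F(Y)$ then maps onto $P$. So the center of $x\circ\sigma$ lies in $Z/G$, and so does its specialization, the center of $w\circ\sigma$.

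By (a), $F'x$ is separable over $\kappa'x(\bar u)$, so $\partial$ extends to a derivation of $F'x$ over $\kappa'x$. Say $x(s_1)$ is minimal among the $x(s_j)$, and write
$$\sigma(\theta)=\theta_0+ce,\qquad c=s_1/\epsilon,\qquad e=\sum_j(s_j/s_1)g_j.$$
Let $\kappa_1=\overline{\kappa_0(\mu)}$ and $\kappa_2=\overline{\kappa_1(s)}$. Then $\trdeg(\kappa_2x/\kappa_1x)\leq N$.

We claim that $\bar u,\bar e,\partial\bar e$ are algebraically independent over $\kappa_2x$. Suppose that $\Psi(\bar u,\bar e,\partial\bar e)=0$ is a nontrivial relation. Choose distinct $c_0,\dots,c_N\in\F$ such that $\Psi(c_l,\cdot,\cdot)\neq0$ and the residue of $r(u)/r(\mu)$ does not vanish at $c_l$. Since $d\geq2N+1$, the $2N(N+1)$ elements $\bar g_j(c_l)$ and $\partial\bar g_j(c_l)$ are algebraically independent over $\kappa_1x$. Evaluating $\Psi$ at the $c_l$ gives $N+1$ nontrivial relations among them over $\kappa_2x$, in disjoint sets of variables. This contradicts $\trdeg(\kappa_2x/\kappa_1x)\leq N$ and proves the claim.

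Let $E=\kappa_2(C)$. By the claim, $x$ is the Gauss valuation on $E(e)$. Since $w\in T'$, there are two cases.
\begin{itemize}
\item Some $w(s_j)<0$. Then $x(s_1)\leq0$, so $x(c)<0$.
\item We have $w|_\Omega\in T_0$. Then Lemma \ref{inertia} applies to $x|_\Omega$. By Lemma \ref{AS}(i) and (b), the element $h(\theta_0)$ is ramified in $F'$, hence in $E$.
\end{itemize}
In both cases, $h(\theta_0+ce)$ is ramified in $E(e)$ by Lemma \ref{AS}(ii). Let $\psi$ be given by Lemma \ref{AS}(i) for $E(e)$. By (a), $(\bar u,\bar e)$ is a separating transcendence basis of $E(e)x$ over $\kappa_2x$. So the partial derivatives $\psi_{\bar u}$ and $\psi_{\bar e}$ are not both zero, and the claim gives
$$\partial\psi=\psi_{\bar u}+\psi_{\bar e}\,\partial\bar e\neq0.$$
Thus $\psi$ is not a $p$-th power in $F'x$, and $h(\sigma\theta)$ is ramified in $F'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{acyclic}]
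By Lemma \ref{good}, $\sigma$ induces a map $\HH^i(Y/G,Z/G)\to\HH^i(S'',T'')$. The place from $F'$ to $F$ given by Proposition \ref{deform} is the identity on $F$ and takes $\kappa'$ to $\kappa$. Composition with it therefore sends $(S,T)$ into $(S'',T'')$. Since this place takes $\sigma$ to $\sigma_0$, the injection of Lemma \ref{start} factors through $\HH^i(S'',T'')$. By Lemma \ref{vanish}, we get $\HH^i(Y/G,Z/G)=0$ for $i<N-1$. As $N$ was arbitrary, we are done.
\end{proof}

\section{Rational points}\label{points}

\subsection{Points which preserve wild ramification}
Let $K_0$ be the henselization of $\F_q(\theta)$ at $\theta=\infty$. By Artin-Schreier theory, there is a $G_{\F_q}$-equivariant isomorphism
\begin{equation}\label{characters}
\mathrm{Hom}(G_{K_0\F},\F_p)\cong\bigoplus_{i>0,\ p\nmid i}\F\,\theta^i.
\end{equation}

\begin{prop}\label{wild}
Let $X$ be an SRC variety over $K_0$. Let $L/K_0$ be a Galois extension containing $\F$ such that $\Gal(L/K_0\F)$ is a finite $p$-group. Then there is a henselian valued extension $K'/K_0$ with residue field $\F_q$ such that $X(K')\neq\emptyset$ and $G_{K'}\to\Gal(L/K_0)$ is onto.
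\end{prop}
\begin{proof}
The variety $X$ descends to a finite separable extension of $\F_q(\theta)$ inside $K_0$. Its Weil restriction to $\F_q(\theta)$ is SRC, and maps to $X$ over $K_0$. We may therefore assume that $X$ is defined over $\F_q(\theta)$. Let $\Phi_0$ be its function field and $\Phi=\Phi_0\F$. Let $A$ be generated by $\theta$ and by the polynomials which correspond under \eqref{characters} to characters of $\Gal(L/K_0\F)$. It is stable under $G_{\F_q}$, so the field $\widetilde\Phi$ of \S\ref{statement} is Galois over $\Phi_0$.

Let $M$ be a normal projective $\F_q$-variety with function field $\Phi_0$, and let $\widetilde M$ be its normalization in $\widetilde\Phi$. We claim that $\Gal(\widetilde\Phi/\Phi_0)$ fixes a closed point of $\widetilde M$.

By Theorem 5.13 \cite{dJ2}, there is an alteration $Y_0\to M$ with the following properties: $Y_0$ is smooth projective, its function field is normal over $\Phi_0$ and contains any prescribed finite extension, and the group $G_0$ of this extension acts on $Y_0$. Let $Y$ be a component of $(Y_0)_\F$ and $G$ be its stabilizer. We can arrange condition (i) of \S\ref{statement}. To get condition (ii), replace $Y_0$ with the flag bundle of its cotangent bundle. By Hilbert's Theorem 90, this amounts to replacing $X$ with its product with a projective space.

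Now $Y/G=(Y_0/G_0)_\F$, and $Z/G$ is defined over $\F_q$. By Corollary \ref{acycliccor} and \eqref{trace},
$$\#(Z/G)(\F_q)\equiv1\pmod p.$$
So some point of $Z$ lies over an $\F_q$-point of $M$. Its image in $\widetilde M$ is fixed by $P$, hence it is the only point above that $\F_q$-point. This proves the claim.

The fixed closed points of $\widetilde M$ lie over $M(\F_q)$, so there are finitely many. Taking the inverse limit over all $M$, we get a valuation $w$ of $\widetilde\Phi$ with residue field $\F$ which is fixed by $\Gal(\widetilde\Phi/\Phi_0)$. Let $K'$ be the henselization of $(\Phi_0,w)$. Then $X(K')\neq\emptyset$, the map $G_{K'}\to\Gal(\widetilde\Phi/\Phi_0)$ is onto, and the residue field of $K'$ is $\F_q$. As $z^p-z=\theta$ has no root in $K'\F$, we have $w(\theta)<0$ and hence $K_0\subseteq K'$. By the choice of $A$, the group $G_{K'\F}$ maps onto the Frattini quotient of the $p$-group $\Gal(L/K_0\F)$. So it maps onto that group, and the result follows.
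\end{proof}

\subsection{Lifting fixed points}
Let $(K,v)$ be as in Theorem \ref{main}, with $v$ nontrivial and residue field $k$. We identify the residue field of $\overline{K}$ with $\F$.

\begin{lemma}\label{almost}
\begin{enumerate}[label=(\roman*)]
\item The inertia group of $K$ is pro-$p$, and $G_K$ is projective.
\item For each finite Galois extension $L/K$ and each $\gamma>0$ in the value group, there is $a\in L$ with $\Tr_{L/K}(a)=1$ and $v(a)>-\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) There is no tame ramification, as the value group is divisible. So for each prime $l\neq p$, a Sylow $l$-subgroup of $G_K$ embeds in $\Z_l$. Moreover, $\mathrm{cd}_p\,G_K\leq1$ in characteristic $p$ (II, \S2.2 \cite{Ser}). Thus $\mathrm{cd}\,G_K\leq1$.\\
(ii) Let $w$ be the coarsening of $v$ by the convex subgroup generated by $\gamma$. Then $(K,w)$ is algebraically maximal, with divisible value group and perfect residue field. By Theorem 3.2 \cite{Kuh2} it is tame, so $L/K$ is unramified for $w$. Hence some $a$ of trace $1$ satisfies $w(a)\geq0$, i.e., $v(a)\geq-i\gamma$ for some integer $i$. As $K$ is perfect, $a^{1/p^j}$ lies in $L$ and also has trace $1$. Now take $j$ large.
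\end{proof}

\begin{lemma}\label{lift}
Let $L/K$ be finite Galois and $\Cc$ be a flat projective family of nodal curves over $\Oo_L$, with a semilinear action of $\Gal(L/K)$. Then every $G_K$-fixed point $c\in\Cc(\F)$ lifts to a $G_K$-fixed point of $\Cc(\Oo_{\overline{K}})$.
\end{lemma}
\begin{proof}
We are free to enlarge $L$. Let $I\subseteq\Gal(L/K)$ be the inertia group and $R$ be the local ring at $c$.

Suppose first that $\Cc$ is smooth at $c$. The $p$-group $I$ acts trivially on the cotangent line of the special fiber at $c$. By Hilbert's Theorem 90, this line has an invariant generator, which we lift to $z\in R$. Since the value group is divisible, there is a nonzero $\varpi\in\mm_K$ with $\sigma z-z\in(\varpi^2,z^2)$ for all $\sigma\in\Gal(L/K)$. Let $\zeta=z/\varpi$. The ring $R[\zeta]$ is stable under the action, is essentially \'etale over $\Oo_L[\zeta]$ and has special fiber $Lv[\zeta]$. Moreover, $\sigma\zeta-\zeta\in\varpi R[\zeta]$.

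By Lemma \ref{almost}, there is $a\in L$ of trace $1$ with $v(a)>-v(\varpi)$. Then $\zeta'=\sum_\sigma\sigma(a\zeta)$ is invariant and congruent to $\zeta$ modulo $\mm_L$. By Hensel's lemma, $R[\zeta]$ has a unique $\Oo_L$-point with $\zeta'=0$. This point is fixed.

Suppose now that $c$ is a node, with \'etale local equation $z_1z_2=\pi$. The ideal $(z_1,z_2)$ defines the singular locus, so it is stable under the action. If $\pi=0$, it defines the required lift. Otherwise, choose $\varpi\in K$ with $2v(\varpi)=v(\pi)$ and blow up $(z_1,z_2,\varpi)$. The fiber over $c$ is a smooth conic, and the blowup is smooth over $\Oo_L$ along the complement $U\cong\mathbb{G}_m$ of two of its points. The argument in the smooth case was local, so it suffices to find a fixed point in $U$.

If $I$ acts trivially on the conic, then the conic descends to $k$. It has at least three $k$-points, and one of them lies in $U$. Otherwise, $I$ acts through a nontrivial $p$-subgroup of $\F^\times\rtimes\Z/2$. Then $p=2$, and this subgroup is generated by an involution $z\mapsto b/z$. It has a unique fixed point in $U$, which is fixed by $\Gal(L/K)$ since $I$ is normal.
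\end{proof}

\subsection{Proof of the main theorem}
We need de Jong's theorem in the following relative form. The smoothness of $\Yy_0$ is achieved by a base change, using the second result cited.

\begin{fact}[Theorems 5.9 and 5.13 \cite{dJ2}]\label{dejong}
Let $\Xx\to B$ be a dominant morphism of integral projective $\F_p$-schemes with geometrically irreducible generic fiber. There are a finite group $G$ and a $G$-equivariant tower $\Yy=\Yy_d\to\dots\to\Yy_0$ of integral projective $\F_p$-schemes such that:
\begin{enumerate}[label=(\roman*)]
\item $\Yy_0$ is smooth and each $\Yy_i\to\Yy_{i-1}$ is a flat family of nodal curves.
\item There are compatible $G$-invariant alterations $\Yy\to\Xx$ and $\Yy_0\to B$, for which $\Yy/G\to\Xx$ and $\Yy_0/G\to B$ are generically purely inseparable.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem \ref{main}]
If $v$ is trivial, this follows from \cite{Esn} and the Chevalley-Warning theorem. Assume that $v$ is nontrivial and let $X$ be an SRC variety over $K$. Descend it to a finitely generated subfield $\F_p(B)$, choose a projective model $\Xx\to B$ and apply Fact \ref{dejong}. Let $\Gamma$ be the image of $G$ in $\Aut(\Yy_0)$.

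Let $\Xx^\circ\subseteq\Xx$ be a dense open subset over which $G$ is transitive on the geometric fibers of $\Yy$. Let $B^\circ\subseteq B$ be a dense open subset over which $\Gamma$ is simply transitive on the geometric fibers of $\Yy_0$, and over which the fibers of $\Xx$ are SRC and meet $\Xx^\circ$.

Let $E$ be a henselian valued field of characteristic $p$ whose residue field is algebraic over $\F_p$. Let $b\in B^\circ(E)$, with a lift $\tilde b\in\Yy_0(\overline{E})$. The condition $\rho(\sigma)\sigma\tilde b=\tilde b$ defines a homomorphism $\rho:G_E\to\Gamma$. The \textit{type} of $\tilde b$ is the pair $(\bar b,\Delta)$, where $\bar b\in\Yy_0(\F)$ is its reduction and $\Delta$ is the image of $G_E$ in $\Gamma\times G_{\F_p}$. Note that $\Delta$ fixes $\bar b$. We call the type \textit{soluble} if there is $y\in\Yy(\F)$ over $\bar b$ such that each element of $\Delta$ lifts to an element of $G\times G_{\F_p}$ fixing $y$.

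\textit{Step 1: If $E$ is nontrivially valued and $\Xx_b(E)\neq\emptyset$, then the type is soluble.} As $E$ is henselian and $\Xx_b$ is smooth, $\Xx_b$ has an $E$-point in $\Xx^\circ$. Lift it to $\tilde y\in\Yy(\overline{E})$ over $\tilde b$. For each $\sigma\in G_E$, there is $g\in G$ with $g\sigma\tilde y=\tilde y$, and $g$ necessarily lifts $\rho(\sigma)$. We take $y$ to be the reduction of $\tilde y$.

From now on, let $b\in B^\circ(K)$ be the point with $\Xx_b=X$, and let $(\bar b,\Delta)$ be the type of a lift $\tilde b$.

\textit{Step 2: The type $(\bar b,\Delta)$ is soluble.} By Lemma \ref{almost}, $I=\Delta\cap\Gamma$ is a $p$-group. If $H\subseteq G_{\F_p}$ is a small enough open subgroup, then $\Delta_1=\Delta H$ still fixes $\bar b$ and satisfies $\Delta_1\cap\Gamma=I$. We have $\Delta_1/I=G_{\F_q}$ for some $q$. It suffices to show that $(\bar b,\Delta_1)$ is soluble.

There is a surjection $G_{K_0}\to\Delta_1$ over $G_{\F_q}$. To see this, let $I'$ be the Frattini subgroup of $I$, so that $\Delta_1/I'\cong(I/I')\rtimes G_{\F_q}$. By the normal basis theorem, the dual of $I/I'$ embeds equivariantly in \eqref{characters}. This gives a surjection $G_{K_0}\to\Delta_1/I'$. It lifts to $\Delta_1$ because $\mathrm{cd}_p\,G_{K_0}\leq1$. The lift is onto, since the image of $G_{K_0\F}$ generates $I$ modulo $I'$.

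Twist $\Yy_0\otimes K_0$ by the resulting map $\rho_0:G_{K_0}\to\Gamma$. We get a smooth $K_0$-scheme, whose rational points are the points of $\Yy_0(K_0^{\mathrm{sep}})$ fixed by all $\rho_0(\sigma)\sigma$. The constant point $\bar b$ is one of them. Since $K_0$ is henselian, there is another one with reduction $\bar b$ which lies over a point $b_0\in B^\circ(K_0)$. Its type is $(\bar b,\Delta_1)$. By Proposition \ref{wild}, $\Xx_{b_0}$ has a point over a henselian extension $K'/K_0$ over which this type is unchanged. Now Step 1 applies.

\textit{Step 3: We have $X(K)\neq\emptyset$.} Let $y$ be given by Step 2. As $G_K$ is projective, $\rho$ lifts to a homomorphism $\hat\rho:G_K\to G$ such that $y$ is fixed by all $\hat\rho(\sigma)\sigma$. Let $G_K$ act on each $\Yy_i\otimes\Oo_{\overline{K}}$ by this twisted action. Starting from $\tilde b$, we use Lemma \ref{lift} to lift the image of $y$ in $\Yy_i$ to a fixed point lying over the previous one, for $i=1,\dots,d$. The image of the last point in $\Xx(\overline{K})$ lies over $b$ and is invariant under $G_K$. As $K$ is perfect, it is a $K$-point of $X$. Hence $K$ is geometrically $C_1$.

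\textit{Step 4: The field $K$ is $C_1$.} By \cite{Zhu}, the SRC hypersurfaces of degree $d\leq n$ in $\PP^n$ contain a dense Zariski open subset of the parameter space. So the hypersurfaces over $K$ having a rational point are dense for the valuation topology. By Theorem 1.3 \cite{MB}, a proper morphism has closed image on $K$-points whenever $K$ is henselian and its completion is separable over it. This applies as $K$ is perfect. Using the universal hypersurface, we conclude that every hypersurface of degree $d\leq n$ has a $K$-point.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Corollary \ref{puiseux}]
The Puiseux series field is perfect and henselian, with value group $\Q$ and residue field $\F_q$. So Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{equiv}]
By Theorem \ref{main}, (iv) implies (i) and (ii). Each of these implies (iii), by considering Severi-Brauer varieties and reduced norms respectively. Suppose that (iv) fails, so that some $v(a)$ is not divisible by some prime $l$. Then $a$ is not a norm from the unramified extension of degree $l$, and the associated cyclic algebra contradicts (iii).
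\end{proof}

\begin{rem}
The integer $n$ in Corollary \ref{puiseux} cannot always be taken prime to $p$. A central division algebra of degree $p$ over $\F_q(\!(t)\!)$ is not split by any extension of degree prime to $p$.
\end{rem}

The condition on coarsenings was used only in Lemma \ref{almost}(ii), and we do not know whether it can be dropped. The assumption on the characteristic is used in a more serious way. Our curves are defined over algebraically closed fields, so they can detect the wild ramification of $\F_q(\!(t)\!)$ but not that of $\Q_p$. We therefore leave the following open:

\begin{problem}
Let $K$ be a perfectoid field of characteristic $0$ with divisible value group and finite residue field. Is $K$ geometrically $C_1$?
\end{problem}

\end{document}
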